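\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\vis}{\mathrm{v}}
\newcommand{\hid}{\mathrm{h}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\hull}{hull}

\title{Uniqueness in passive inverse obstacle scattering\\
for general boundary conditions and unknown source regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An unknown random source in $\R^d$ ($d=2,3$) excites a time-harmonic wave,
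which is scattered by an unknown object. The covariance of the wave is observed
at one frequency. Hohage and Liu studied uniqueness for sound-soft obstacles and
left the Neumann, Robin and transmission cases open. We prove uniqueness in these
cases and for inhomogeneous media. For correlated sources the result is sharp:
the part of the scatterer that is not enclosed by the source region is
determined, and nothing about the enclosed part is. For uncorrelated sources we
determine the scatterer and the source strength without knowing a region that
separates them. Here enclosed scatterers are determined as well, for generic
source strengths and for all strengths that are piecewise constant on a grid.
\end{abstract}

\noindent\textbf{Key words.} passive imaging, correlation data, inverse
obstacle scattering, impedance condition, transmission condition, uniqueness

\section{Introduction}
In passive imaging the illumination is provided by ambient noise. Neither the
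location nor the statistics of its sources are usually known, so they have to be
treated as unknowns together with the object to be imaged.

Let $d\in\{2,3\}$, let $\kappa>0$ be fixed, and put $L:=\Delta+\kappa^2$. For a
compact set $X\subset\R^d$ we write $\hull X$ for the complement of the unbounded
component of $\R^d\setminus X$. Thus $\hull X$ is $X$ with its cavities filled in.
We call $X$ \emph{full} if $X=\hull X$. A \emph{scatterer} occupies a full compact
set $K$, possibly empty, and belongs to one of the following classes.
\begin{itemize}
\item[(I)] \emph{Impenetrable obstacles.} $K=\overline D$, where $D$ is open with
$C^2$ boundary and outer normal $\nu$. On each component of $\partial D$ either
$u=0$, or $\partial_\nu u+\lambda u=0$ with a H\"older continuous function
$\lambda$, $\operatorname{Im}\lambda\ge0$. The type of the condition and $\lambda$
are unknown.
\item[(II)] \emph{Penetrable obstacles.} $K=\overline D$ as before,
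$\Delta u+\kappa_D^2u=0$ in $D$, and $u^+=u^-$,
$\partial_\nu u^+=\gamma\,\partial_\nu u^-$ on $\partial D$, with given constants
$\kappa_D,\gamma>0$, $\gamma\ne1$.
\item[(III)] \emph{Inhomogeneous media.} $\Delta u+\kappa^2nu=0$ near
$K=\hull\supp(n-1)$, where $n\in L^\infty(\R^d)$ and $\operatorname{Im}n\ge0$.
\end{itemize}
A centered random source $g$ with compact support disjoint from $K$ generates the
field $u$ which satisfies the condition at $K$ and
\begin{equation}\label{eq:forward}
-Lu=g\quad\text{in }\R^d\setminus K,\qquad
\lim_{r\to\infty}r^{\frac{d-1}2}(\partial_ru-i\kappa u)=0,\quad r=|x|.
\end{equation}
The measurement set $M$ is a closed Lipschitz curve or surface with all sources
and scatterers under consideration in its interior. We also allow $M$ to be an
arbitrarily small open piece of a circle or sphere with this property.

\begin{problem}
Given $c(x,y):=\mathbf{E}\big[u(x)\overline{u(y)}\big]$ for $x,y\in M$, determine
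the scatterer and, if $g$ is spatially uncorrelated, also its strength $q$.
\end{problem}

We compare two configurations, indexed by $j=1,2$, whose scatterers belong to the
same class. That two scatterers \emph{coincide} means that the sets $K_j$ and the
boundary conditions or coefficients are equal. A bounded operator $C$ is
\emph{positive definite} if $\langle Cf,f\rangle>0$ for $f\neq0$.

\begin{thm}[Correlated sources]\label{thm:corr}
Let $\Omega$ be a bounded open set with
$\overline\Omega\cap(K_1\cup K_2)=\emptyset$. Split each scatterer into its
visible part $K_j^\vis:=K_j\setminus\hull\overline\Omega$ and its hidden part
$K_j^\hid:=K_j\cap\hull\overline\Omega$.
\begin{itemize}
\item[(a)] Let $g_j$ have a positive definite covariance operator $C_j$ on
$L^2(\Omega_j)$, where $\Omega_j\subset\Omega$ is open and nonempty. In the classes
{\rm(II)} and {\rm(III)} assume that
$\overline\Omega\cap\hull(K_1^\vis\cup K_2^\vis)=\emptyset$. If $c_1=c_2$ on
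$M\times M$, then the visible parts coincide.
\item[(b)] Conversely, let $\Omega$ have Lipschitz boundary, let the visible parts
coincide, and let the hidden parts be arbitrary. For every positive definite
$C_1$ on $L^2(\Omega)$ there is a positive definite $C_2$ on $L^2(\Omega)$ with
$c_1=c_2$ on $M\times M$. If $C_1$ is coercive, so is $C_2$.
\end{itemize}
\end{thm}

Uncorrelated sources are more rigid. To treat those which enclose the scatterer,
we need the following notion.

\begin{defi}\label{def:rad}
A point $x_0$ of a compact set $X$ is a \emph{convex point} of $X$ if there are a
unit vector $\omega_0$ and $\epsilon>0$ such that
$\omega_0\cdot(x-x_0)\le-\epsilon|x-x_0|^2$ for all $x\in X$ near $x_0$.

Let $q\in L^1(\R^d)$ have compact support $S$. A convex point $x_0$ of $\hull S$
is a \emph{radiating point} of $q$ if, for every ball $V$ centered at $x_0$, all
distributional solutions $(w,U)$ of
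\begin{equation}\label{eq:rad}
Lw=0\ \text{ and }\ LU=qw\ \text{ in }V,\qquad U=0\ \text{ in }V\setminus\hull S
\end{equation}
have $w=0$.
\end{defi}

\begin{thm}[Uncorrelated sources]\label{thm:uncorr}
Let $g_j$ be uncorrelated with strength $q_j\in L^1(\R^d)$, $q_j\ge0$, $q_j\ne0$,
whose support $S_j$ is compact and disjoint from $K_j$. In the classes {\rm(II)}
and {\rm(III)} assume that $S_1\cup S_2\not\subset\hull(K_1\cup K_2)$. Suppose that
one of the following conditions holds:
\begin{itemize}
\item[(i)] for $j=1,2$, every component of $\hull S_j$ that meets $K_j$ contains a
radiating point of $q_j$;
\item[(ii)] every component of $\hull S_1$ contains a radiating point of $q_1$.
\end{itemize}
If $c_1=c_2$ on $M\times M$, then the scatterers coincide and $q_1=q_2$.
\end{thm}

Condition (i) is vacuous if neither source encloses a part of its own scatterer.
Condition (ii) places no restriction on the second configuration. We show in
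Section~\ref{sec:radpoints} that it holds for every strength that is constant on
the cells of a rectangular grid, and for generic strengths in $L^p$, $C^m$ and
$C^\infty$. The set $S_1$ may overlap $K_2$, and $S_2$ may overlap $K_1$. The extra
assumption for penetrable scatterers holds, for instance, if some part of the
source lies outside a ball containing both scatterers.

The closest earlier result is due to Hohage and Liu \cite[Theorem~1.2]{HL}. It
concerns sound-soft obstacles and a common source region $\Omega$ separated from
both of them. It asserts uniqueness of the obstacle for positive definite
covariances, and also of the strength for uncorrelated sources. The proof uses
Schiffer's eigenvalue argument, and Neumann, Robin and transmission conditions, as
well as other geometries, are posed as open questions in \cite[Section~6]{HL}. That
proof continues solutions analytically from $M$ to the whole complement of
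$\overline\Omega\cup K_1\cup K_2$, so it presupposes that this set is connected.
For $C^2$ obstacles this situation is contained in Theorems~\ref{thm:corr}(a)
and~\ref{thm:uncorr}(i). Theorem~\ref{thm:corr}(b), applied to a spherical shell
$\Omega$, shows that \cite[Theorem~1.2(a)]{HL} fails without some assumption of
this kind.

Sun and Lin \cite{SL} use the theorem of \cite{HL} as the basis of a Bayesian
method for sound-soft obstacles. Uniqueness of a source strength in a known
background goes back to Devaney \cite{Dev}; see also \cite{HRS}. Another line of
work relies on sources for which the covariance is essentially the imaginary part
of the Green function \cite{AHN,GHM}. M\"uller and Hohage \cite{MH} determine a
potential from covariances on two surfaces when the covariance of the exterior
sources is known.

We use several ideas from the literature. Test functions which switch off a part
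of the sources appear in \cite{MH} and are related to wave splitting \cite{BLP}.
Lemma~\ref{lem:boundary} adapts the singular source argument of Isakov \cite{Isa}
and Kirsch and Kress \cite{KK}. Lemma~\ref{lem:local} combines exponentials with
small corrections, as in \cite{DKSU}, with the proof of the local support theorem
for the Radon transform in \cite{Str}. The proof of Theorem~\ref{thm:corr}(b) is a
random version of active cloaking \cite{Mil}. Proposition~\ref{prop:corner} is a
variant of known results on corner scattering \cite{BPS,EH,PSV,Bla}. The main new
step is to recover the full fixed-frequency scattering data from the covariance
generated by an unknown source.

Section~2 collects properties of the forward problem. Section~3 proves
Theorems~\ref{thm:corr}(a) and~\ref{thm:uncorr}. Section~4 deals with enclosing
sources and contains the proof of Theorem~\ref{thm:corr}(b). Section~5 states what
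remains open, and an appendix lists the topological facts that we use.

\section{The forward problem}
\subsection{Scatterers and their Green functions}
By a \emph{solution} we mean a solution of $Lv=0$. Solutions are real analytic. A
solution \emph{near} a compact set is defined on some neighborhood of it, which
need not be connected. Let $\Phi$ be the radiating fundamental solution,
$-L\Phi=\delta_0$.

A solution in $V\setminus K$, where $V$ is a neighborhood of $K$, is called
\emph{admissible at $K$} if it satisfies the boundary condition in (I), or extends
to $K$ according to (II) or (III). This is a linear condition. The following
properties are standard; see \cite{CK,KK}.
\begin{itemize}
\item[(P1)] If $K$ is the disjoint union of two compact sets, then both are
scatterers, and being admissible at $K$ means being admissible at both.
\item[(P2)] For every solution $v$ near $K$ there is a unique radiating solution
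$Tv$ in $\R^d\setminus K$ such that $v+Tv$ is admissible at $K$. If $v$ is a
solution in a neighborhood $V$ of $K$ and $X\subset\R^d\setminus K$ is compact,
then $\sup_X|Tv|\le\mathrm{const}(V,X)\sup_V|v|$.
\item[(P3)] The function $G^{\mathrm s}(\cdot,y):=T\Phi(\cdot-y)$ is smooth and
symmetric on $(\R^d\setminus K)^2$.
\end{itemize}
The Green function is $G(x,y):=\Phi(x-y)+G^{\mathrm s}(x,y)$. For $f\in L^1$ with
compact support off $K$, the function $Gf:=\int G(\cdot,y)f(y)\,\mathrm dy$ is the
unique radiating, admissible solution of $-Lu=f$. In class (I), $G(\cdot,z)$ is
bounded in $C^{1,\alpha}$ up to $\partial D$ for some $\alpha>0$, locally uniformly
in $z\notin K$.

We call two scatterers \emph{equivalent} if $G_1(x,y)=G_2(x,y)$ for all $x,y$
outside $\hull(K_1\cup K_2)$. By analyticity it suffices to check this on a product
of two nonempty open subsets of that exterior. Equivalent scatterers have the same
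far field patterns for all incident plane waves. Hence the classical uniqueness
theorems read as follows.

\begin{prop}\label{prop:classical}
Equivalent scatterers of the same class coincide.
\end{prop}

For class (I) see \cite{KK}, \cite[Section~5.1]{CK} and Remark~\ref{rem:classI}
below. For class (II) see \cite{Isa,KK}. For class (III) see \cite{Nac,Nov} if
$d=3$ and \cite{Buk,BIY} if $d=2$.

\subsection{The random source and the data}
Only second moments matter. We describe $g_j$ by the Hermitian form
$[\phi,\psi]_j:=\mathbf E\big[g_j(\phi)\overline{g_j(\psi)}\big]$ and the seminorm
$\|\phi\|_j:=[\phi,\phi]_j^{1/2}$. In the settings of Theorems~\ref{thm:corr}
and~\ref{thm:uncorr} we have, respectively,
\[
[\phi,\psi]_j=\langle C_j\overline\psi,\overline\phi\rangle_{L^2(\Omega_j)}
\qquad\text{and}\qquad
[\phi,\psi]_j=\int q_j\phi\overline\psi\dx .
\]
Both forms are continuous with respect to uniform convergence on the support of
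the source. The data are
\begin{equation}\label{eq:data}
c_j(x,y)=[G_j(x,\cdot),G_j(y,\cdot)]_j .
\end{equation}
Let $E$ denote the hull of $\overline\Omega\cup K_1\cup K_2$ in the first setting,
and of $S_1\cup S_2\cup K_1\cup K_2$ in the second.

\begin{lem}\label{lem:data}
If $c_1=c_2$ on $M\times M$, then $c_1(x,y)=c_2(x,y)$ for all $x,y\notin E$.
Moreover,
\begin{equation}\label{eq:deriv}
\|\mathcal P_xG_1(x,\cdot)\|_1=\|\mathcal P_xG_2(x,\cdot)\|_2,\qquad x\notin E,
\end{equation}
for every differential operator $\mathcal P$ with constant coefficients, and
\begin{equation}\label{eq:form}
[v+T_1v,\,v'+T_1v']_1=[v+T_2v,\,v'+T_2v']_2
\end{equation}
for all solutions $v,v'$ near $E$.
\end{lem}

\begin{proof}
A radiating solution in the connected set $\R^d\setminus E$ that vanishes on $M$ is
zero, by analyticity and uniqueness for the exterior Dirichlet problem. We apply
this twice to $(c_1-c_2)(\cdot,y)$, using $c_j(y,x)=\overline{c_j(x,y)}$, and obtain
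the first claim. Differentiating \eqref{eq:data} in $x$ and $y$ gives
\eqref{eq:deriv}.

Let $\chi$ be a smooth cut-off function that equals $1$ near $E$ and has compact
support in the domain of $v$. Then $\eta:=-L(\chi v)$ belongs to
$C_c^\infty(\R^d\setminus E)$, and $G_j\eta=\chi v+T_jv$. Define $\eta'$ from $v'$
in the same way. Integrating $c_1=c_2$ against $\eta(x)\overline{\eta'(y)}$ gives
\eqref{eq:form}.
\end{proof}

\section{Uniqueness results}
Throughout this section we assume that $c_1=c_2$ on $M\times M$.

\subsection{Identification of the source strength}
We begin with a local statement, in which the two scatterers may differ.

\begin{lem}\label{lem:local}
For $j=1,2$ let $p_j\in L^1(\R^d)$ be real with $K_j\cap\supp p_j=\emptyset$. Let
$X$ be a compact set containing both sets $K_j$ and both supports. Suppose that
\begin{equation}\label{eq:energy}
\int p_1|v+T_1v|^2\dx=\int p_2|v+T_2v|^2\dx
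\end{equation}
for all solutions $v$ near $X$. Then $p_1=p_2$ a.e.\ near every convex point $x_0$
of $X$ with $x_0\notin K_1\cup K_2$.
\end{lem}

\begin{proof}
Let $x_0=0$ and write $B_r$ for the ball of radius $r$ about $0$. Choose $r>0$ such
that $\overline{B_{3r}}$ misses $K_1\cup K_2$ and
$\omega_0\cdot x\le-\epsilon|x|^2$ on $X\cap B_{3r}$. Put $\delta:=\epsilon r^2/4$,
and fix $\chi\in C_c^\infty(B_{2r};[0,1])$ with $\chi=1$ on $B_r$. For orthonormal
vectors $\omega,\omega^\perp$ and $\tau\geq1$, the function
\begin{equation}\label{eq:cgo}
e_\tau(x):=\exp\big(\tau\,\omega\cdot x
+i\sqrt{\tau^2+\kappa^2}\;\omega^\perp\cdot x\big)
\end{equation}
is a solution. Let $|\omega-\omega_0|<\delta/(2r)$ and define
\[
N:=\{x:\omega_0\cdot x<-3\delta\},\qquad f:=L(\chi e_\tau),\qquad
v:=\chi e_\tau+\Phi*(1_Nf).
\]
Then $Lv=(1-1_N)f$ is supported in
$\{r\le|x|\le2r,\ \omega_0\cdot x\ge-3\delta\}$. This compact set misses $X$, so
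$v$ is a solution in a neighborhood of $X$ that does not depend on $\tau$.

We have $\omega\cdot x\le-2\delta$ on $N\cap B_{2r}$, so
$\Phi*(1_Nf)=O(\tau e^{-2\delta\tau})$ uniformly on bounded sets. Since $\chi=0$
near $K_j$, (P2) gives $T_jv=O(\tau e^{-2\delta\tau})$ on $\supp p_j$. Moreover,
$|\chi e_\tau|\le e^{\delta\tau}$ on $X$. With $p:=\chi^2(p_1-p_2)$,
\eqref{eq:energy} therefore yields
\begin{equation}\label{eq:laplace}
\int p(x)e^{2\tau\omega\cdot x}\dx=O(\tau e^{-\delta\tau})=O(e^{-\delta\tau/2}),
\qquad\tau\to\infty.
\end{equation}
Let $\mu$ be the image of the measure $p\dx$ under $x\mapsto\omega\cdot x$. The
entire function
\[
s\mapsto\int_{t>-\delta/4}e^{s(t+\delta/4)}\,\mathrm d\mu(t)
\]
has exponential type and is bounded for $\operatorname{Re}s\le0$. By
\eqref{eq:laplace} it is bounded for $s>0$. By the Phragm\'en--Lindel\"of principle
in the two remaining quadrants it is bounded, hence constant. It tends to $0$ as
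$s\to-\infty$. Thus $\mu=0$ on $(-\delta/4,\infty)$.

It follows that $\int p(x)\psi(\xi\cdot x)\dx=0$ for all $\xi\in\R^d$ near
$\omega_0$ and all $\psi\in C^\infty(\R)$ that vanish on $(-\infty,-\delta/8]$. We
differentiate in $\xi$ at $\omega_0$. Since this class of functions $\psi$ is
closed under taking primitives from $-\infty$, we obtain
\[
\int p(x)\,x^\alpha\,\psi(\omega_0\cdot x)\dx=0
\]
for all such $\psi$ and all multi-indices $\alpha$. By the Weierstrass theorem,
$p=0$ a.e.\ on $\{\omega_0\cdot x>-\delta/8\}$.
\end{proof}

For a known scatterer, no condition on the geometry is needed.

\begin{thm}\label{thm:source}
Let the two scatterers coincide, and let $q_1,q_2\in L^1(\R^d)$ be source strengths
with compact supports disjoint from $K$. Then $c_1=c_2$ on $M\times M$ implies
$q_1=q_2$.
\end{thm}

\begin{proof}
Suppose that $p:=q_1-q_2\ne0$. By Lemma~\ref{lem:top}(a), the set
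$X:=K\cup\hull\supp p$ is full. The kernel
$\int p(z)G(x,z)\overline{G(y,z)}\,\mathrm dz$ vanishes on $M\times M$. The proof of
Lemma~\ref{lem:data}, with $X$ in place of $E$, shows that $\int p|v+Tv|^2\dx=0$
for all solutions $v$ near $X$. A point of $\supp p$ of maximal norm is a convex
point of $X$ and does not belong to $K$. By Lemma~\ref{lem:local} with $p_1=p$ and
$p_2=0$, the function $p$ vanishes near this point. This is a contradiction.
\end{proof}

\subsection{Identification of the visible part of the scatterer}
The next lemma holds in the settings of both Theorem~\ref{thm:corr}(a) and
Theorem~\ref{thm:uncorr}.

\begin{lem}\label{lem:boundary}
In class {\rm(I)} we have $\partial E\cap K_1=\partial E\cap K_2$.
\end{lem}

\begin{proof}
Suppose that $x_0\in\partial E\cap K_1$ and $x_0\notin K_2$. Then
$x_0\in\partial D_1$. Let $\mathcal P$ be the boundary operator of the first
obstacle with its coefficients frozen at $x_0$, that is, $\mathcal P=1$ or
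$\mathcal P=\nu(x_0)\cdot\nabla+\lambda_1(x_0)$. Let $x\to x_0$ in
$\R^d\setminus E$. Then $\mathcal P_xG_1(x,\cdot)\to0$ uniformly on the support of
$g_1$. By \eqref{eq:deriv}, $\|\mathcal P_xG_2(x,\cdot)\|_2\to0$.

The function $\phi:=(\mathcal P_xG_2)(x_0,\cdot)$ therefore satisfies
$\|\phi\|_2=0$. In the correlated case this follows from uniform convergence on
$\overline\Omega$, since $x_0\notin\overline\Omega$. In the uncorrelated case it
follows from Fatou's lemma. In both cases $\phi$ vanishes on a set of positive
measure. Being analytic in the connected set $\R^d\setminus(K_2\cup\{x_0\})$, it
vanishes identically. But $\phi(x_0+t\nu(x_0))$ is unbounded as $t\searrow0$,
because of the singularity of $\Phi$ and the smoothness of $G_2^{\mathrm s}$. This
contradiction proves one inclusion, and the other follows by symmetry.
\end{proof}

\begin{remark}\label{rem:classI}
The lemma also gives Proposition~\ref{prop:classical} for class (I). Equivalent
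obstacles produce the same data for white noise in a distant ball. Hence
$\partial\hull(K_1\cup K_2)\subset K_1\cap K_2$, and so $K_1=K_2$. If the boundary
conditions differed somewhere, then $G(\cdot,z)$ would have zero Cauchy data on an
open piece of the boundary, contrary to Holmgren's theorem.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:corr}(a)]
Put $A:=\hull\overline\Omega$. Since $\partial A\subset\overline\Omega$ misses
$K_j$, the sets $K_j^\vis$ and $K_j^\hid$ are compact, and by (P1) they are
scatterers. Put $Z:=\hull(K_1^\vis\cup K_2^\vis)$.

In class (I), Lemma~\ref{lem:boundary} gives
$\partial E\subset\overline\Omega\cup K_j$ for each $j$. Hence
$E=\hull(\overline\Omega\cup K_j)=A\cup K_j$ by Lemma~\ref{lem:top}(a), and
$K_1^\vis=E\setminus A=K_2^\vis=Z$. So $\overline\Omega\cap Z=\emptyset$ in all
three classes. By Lemma~\ref{lem:top}, $E$ is the disjoint union of $A$ and $Z$.

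Let $v$ be a solution near $Z$, and let $T_j^\vis$ be the operator in (P2) for
$K_j^\vis$. Define a solution $\tilde v$ near $E$ by
\begin{equation}\label{eq:silence}
\tilde v:=v\ \text{ near }Z,\qquad \tilde v:=-T_2^\vis v\ \text{ near }A.
\end{equation}
The function $\tilde v+T_2^\vis v$ is admissible at $K_2^\vis$ and vanishes near
$A$, so it is admissible at $K_2$. Thus $T_2\tilde v=T_2^\vis v$ and
$\|\tilde v+T_2\tilde v\|_2=0$. By \eqref{eq:form}, also
$\|\tilde v+T_1\tilde v\|_1=0$. As $C_1$ is positive definite,
\[
T_1\tilde v=T_2^\vis v\quad\text{in }\Omega_1 .
\]
Both sides are solutions in $\R^d\setminus(Z\cup K_1^\hid)$, which is connected by
Lemma~\ref{lem:top}(a). So they agree there. In particular, $T_1\tilde v$ extends
across $K_1^\hid$ to a radiating solution in $\R^d\setminus K_1^\vis$. Its sum with
$v$ is admissible at $K_1^\vis$, so by (P2) the extension is $T_1^\vis v$. We
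conclude that $T_1^\vis v=T_2^\vis v$ outside $Z$.

The choice $v=\Phi(\cdot-y)$, $y\notin Z$, shows that the visible parts are
equivalent. By Proposition~\ref{prop:classical} they coincide.
\end{proof}

\begin{remark}[Factorization method]
It is asked in \cite{HL} whether the factorization method applies to correlation
data. Suppose that the source and the scatterer lie in known disjoint full sets
$A$ and $Z$. Replace $T_2^\vis v$ in \eqref{eq:silence} by an arbitrary radiating
solution $s$ outside $Z$. Then the proof of Lemma~\ref{lem:data} computes
$\|Tv-s\|^2$ from the data. The only zero of this quadratic functional of $s$ is
$Tv$. This yields the far field operator, to which Kirsch's method \cite{Kir}
applies under its usual assumptions.

The direct range test with the square root of the covariance operator, used for
sources in \cite{GR}, detects no point $z\in Z$. Indeed, that range consists of
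functions $(Gf)|_M$ with $\supp f\subset A$. If $Gf=\Phi(\cdot-z)$ on $M$, then
$(\Phi*f)|_{\R^d\setminus A}$ extends to an entire radiating solution and hence
vanishes. This gives $Gf=0$ on $M$, which is impossible.
\end{remark}

\subsection{Simultaneous identification of the scatterer and the source strength}
We now turn to the setting of Theorem~\ref{thm:uncorr}. No separating region is
given, so we first extract one from the data.

\begin{lem}\label{lem:split}
The set $E$ is the disjoint union of two full compact sets $A\ne\emptyset$ and $Z$
such that
\[
A\cap\partial E\subset S_1\cap S_2\qquad\text{and}\qquad
A\subset\hull S_1\cap\hull S_2 .
\]
\end{lem}

\begin{proof}
We first show that $\partial E\setminus(K_1\cup K_2)\subset S_1\cap S_2$. If this
fails, then by symmetry we may assume that there are $x_0\in\partial E\cap S_1$ and
a ball $B(x_0,2r)$ that misses $S_2\cup K_1\cup K_2$. The interior estimates for
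solutions give $\varrho\in(0,r)$ with
\[
|\partial_x^\alpha G_2(x,z)|\le\mathrm{const}\cdot\alpha!\,\varrho^{-|\alpha|}
\qquad\text{for all }\alpha,\ x\in B(x_0,r),\ z\in S_2 .
\]
Fix $x\notin E$ with $|x-x_0|<\varrho/4$. By \eqref{eq:deriv},
\[
\sum_\alpha\frac{(\varrho/2)^{|\alpha|}}{\alpha!}\,
\|\partial_x^\alpha G_1(x,\cdot)\|_1<\infty .
\]
Hence, for almost every $z$ with respect to $q_1\,\mathrm dz$, the Taylor series of
$G_1(\cdot,z)$ at $x$ converges to a bounded analytic function in
$B(x,\varrho/2)$. Since $x_0\in S_1$, there is such a point $z$ in
$S_1\cap B(x_0,\varrho/4)$. By analyticity the series represents $G_1(\cdot,z)$ in
$B(x,\varrho/2)\setminus\{z\}$. This contradicts the singularity at $z$.

Consequently, $\partial E$ is the union of the compact sets
\[
\Gamma_S:=\partial E\cap S_1\cap S_2,\qquad
\Gamma_K:=\partial E\cap(K_1\cup K_2).
\]
They are disjoint because $S_j\cap K_j=\emptyset$. Put $A:=\hull\Gamma_S$ and
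$Z:=\hull\Gamma_K$. A point of $\Gamma_K$ lies neither in
$\partial A\subset\Gamma_S$ nor in the interior of $A\subset E$. Thus
$\Gamma_K\cap A=\emptyset$, and likewise $\Gamma_S\cap Z=\emptyset$. By
Lemma~\ref{lem:top}, $E$ is the disjoint union of $A$ and $Z$. The two asserted
inclusions are now clear.

If $A$ were empty, then $S_1\cup S_2\subset Z\subset\hull(K_1\cup K_2)$. This is
excluded in the classes (II) and (III). In class (I), Lemma~\ref{lem:boundary}
gives $\Gamma_K\subset K_1$. We would then have $S_1\subset Z\subset K_1$, which is
false.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uncorr}]
By Proposition~\ref{prop:classical} and Theorem~\ref{thm:source}, it suffices to
show that the scatterers are equivalent. Fix $y\notin E$ and put
$w:=G_1(\cdot,y)-G_2(\cdot,y)$. This is a solution outside $K_1\cup K_2$. We show
that it vanishes on a set of positive measure outside $\hull(K_1\cup K_2)$, and
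hence everywhere outside this hull.

Take $A$ and $Z$ from Lemma~\ref{lem:split}. Since
$A\subset\hull S_j\subset A\cup Z$, the set $A$ is a union of components of
$\hull S_j$, and $\hull S_j$ agrees with $E$ in a neighborhood of $A$.

\emph{Case 1: $A$ misses $K_1\cup K_2$.} Then $\hull(K_1\cup K_2)\subset Z$. Define
solutions $v,v'$ near $E$ by
\[
v:=\Phi(\cdot-y),\ \ v':=0\ \text{ near }Z,\qquad
v:=-G_2^{\mathrm s}(\cdot,y),\ \ v':=w\ \text{ near }A.
\]
Then $T_jv=G_j^{\mathrm s}(\cdot,y)$ and $T_jv'=0$. So \eqref{eq:form} becomes
\[
\int_Aq_1|w|^2\dx=0.
\]
The set $A$ meets $S_1$ and is relatively open in $E$, so $\int_Aq_1\dx>0$. Thus
$w$ vanishes on a subset of $A$ of positive measure.

\emph{Case 2: $A$ meets $K_1\cup K_2$.} By (i) or (ii), $A$ contains a radiating
point $x_0$ of $q_1$ or of $q_2$. It is a convex point of $E$, so
$x_0\in A\cap\partial E\subset S_1\cap S_2$, and therefore
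$x_0\notin K_1\cup K_2$. By \eqref{eq:form} and Lemma~\ref{lem:local}, there is a
ball $V$ about $x_0$, disjoint from $K_1\cup K_2\cup Z$, in which $q_1=q_2$.
Consider
\[
U:=G_2\big(q_2\overline{G_2(\cdot,y)}\big)-G_1\big(q_1\overline{G_1(\cdot,y)}\big).
\]
In $V$ we have $LU=q_1\overline w=q_2\overline w$. Outside $E$ we have
$U=(c_2-c_1)(\cdot,y)=0$. So $(\overline w,U)$ solves \eqref{eq:rad}, and $w=0$ in
$V$. The ball $V$ meets $\R^d\setminus E$ and misses $K_1\cup K_2$, so it lies
outside $\hull(K_1\cup K_2)$.
\end{proof}

Under the geometric assumptions made for the classes (II) and (III), both proofs
of equivalence use only (P1)--(P3). They therefore reduce the passive problem to
the active one for any other scatterers with these properties.

\section{Sources that enclose the scatterer}
\subsection{Non-uniqueness for correlated sources}

\begin{proof}[Proof of Theorem~\ref{thm:corr}(b)]
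Let $A:=\hull\overline\Omega$. As $\Omega$ is Lipschitz, $\R^d\setminus\Omega$ is
the disjoint union of the closures of $\R^d\setminus A$ and of
$A\setminus\overline\Omega$. Choose a smooth function $\chi$ that equals $1$ near
the first closure and $0$ near the second. Then $\nabla\chi$ has compact support in
$\Omega$.

For $f\in L^2(\Omega)$, the function $u:=\chi G_1f+(1-\chi)G_2f$ is radiating. It
equals $G_1f$ near the common visible part and $G_2f$ near both hidden parts, so it
is admissible at $K_2$. It satisfies
\[
-Lu=R_1f:=f-(2\nabla\chi\cdot\nabla+\Delta\chi)(G_1-G_2)f .
\]
By (P3), $R_1$ is bounded on $L^2(\Omega)$. Thus $G_2R_1f=u=G_1f$ outside $E$.
Exchanging the indices gives a bounded operator $R_2$ with $G_1R_2f=G_2f$ outside
$E$. Let $P$ be the orthogonal projection of $L^2(\Omega)$ onto
$\{f:G_2f=0\text{ outside }E\}$, and put
\[
C_2:=R_1C_1R_1^*+P .
\]
This is the covariance operator of a centered Gaussian process. For $x\notin E$ we
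have $R_1^*\overline{G_2(x,\cdot)}=\overline{G_1(x,\cdot)}$ and
$P\overline{G_2(x,\cdot)}=0$. By \eqref{eq:data}, $c_1=c_2$ outside $E$.

The range of $I-R_1R_2$ lies in the range of $P$. Taking adjoints gives
\[
f=R_2^*R_1^*f+(I-R_1R_2)^*Pf,\qquad\text{hence}\qquad
\|f\|\le\mathrm{const}\,(\|R_1^*f\|+\|Pf\|).
\]
Since $\langle C_2f,f\rangle=\langle C_1R_1^*f,R_1^*f\rangle+\|Pf\|^2$, the
operator $C_2$ is positive definite, and it is coercive if $C_1$ is.
\end{proof}

\subsection{Existence of radiating points}\label{sec:radpoints}

\begin{prop}\label{prop:generic}
Let $\Omega$ be a nonempty bounded open set with finitely many components. Let
$\mathcal Q$ be the set of nonnegative functions vanishing outside $\Omega$ in one
of the spaces $L^p(\R^d)$, $1\le p<\infty$, or $C^m(\R^d)$, $0\le m\le\infty$. For
all $q$ in a dense $G_\delta$ subset of $\mathcal Q$ we have
$\supp q=\overline\Omega$, and every component of $\hull\overline\Omega$ contains a
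radiating point of $q$.
\end{prop}

\begin{proof}
The set $\mathcal Q$ is a complete metric space. The functions that vanish on a
given ball in $\Omega$ form a closed, nowhere dense subset. So
$\supp q=\overline\Omega$ outside a meager set.

The set $A:=\hull\overline\Omega$ has finitely many components. Let $x_0$ be a
point of maximal norm in one of them. It is a convex point of $A$ and lies in
$\partial\Omega$. For $k,l\in\mathbb N$ let $V:=B(x_0,1/l)$. Let $\mathcal Q_{k,l}$
be the set of those $q\in\mathcal Q$ for which \eqref{eq:rad}, with $A$ in place of
$\hull S$, has a solution with
\[
\sup_V|w|\le k,\qquad\|U\|_{L^2(V)}\le k,\qquad
\max_{|x-x_0|\le1/(2l)}|w(x)|\ge1 .
\]
Every $U$ in \eqref{eq:rad} is locally square integrable, because $\Phi$ is. So if
$\supp q=\overline\Omega$ and $x_0$ is not radiating, then $q$ lies in some
$\mathcal Q_{k,l}$. These sets are closed: if $q_n\to q$, then along a subsequence
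$w_n$ converges locally uniformly and $U_n$ weakly, and all conditions pass to the
limit. By Baire's theorem it remains to show that they have empty interior.

Every $q\in\mathcal Q$ is a limit of functions $q'\in\mathcal Q$ that vanish in
some ball $V'\subset V$ about $x_0$. To see this, multiply $q$ by
$1-\chi((\cdot-x_0)/t)$, where $\chi\in C_c^\infty(\R^d;[0,1])$ equals $1$ near $0$,
and let $t\to0$. In the case of $C^m$, convergence holds because all derivatives of
$q$ up to order $m$ vanish at $x_0$.

Now add to $q'$ an arbitrarily small smooth function $\varphi\ge0$ whose support is
a closed ball in $V'\cap\Omega$. Let $(w,U)$ solve the above system for
$q'+\varphi$. Then $U$ is a solution in the connected set
$V'\setminus\supp\varphi$ and vanishes in $V'\setminus A$. So $U|_{V'}$ has compact
support, and
\[
\int\varphi|w|^2\dx=\int_{V'}U\,L\overline w\dx=0 .
\]
Hence $w=0$ and $q'+\varphi\notin\mathcal Q_{k,l}$.
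\end{proof}

\begin{prop}\label{prop:corner}
Let $\Sigma$ be a closed convex polyhedral cone with vertex $0$ that has interior
points and contains no line. Suppose that $\hull\supp q$ agrees with $x_0+\Sigma$
near $x_0$, and that $q(x)\to q_0>0$ as $x\to x_0$ in the interior of this cone.
Then $x_0$ is a radiating point of $q$.
\end{prop}

\begin{proof}
Let $x_0=0$; it is clearly a convex point. Suppose that \eqref{eq:rad} holds in a
small ball $V$ with $w\ne0$. Then $w=H+O(|x|^{k+1})$, where $H\ne0$ is a harmonic
polynomial, homogeneous of some degree $k$.

Let $\omega$ be a unit vector with $\omega\cdot x<0$ on $\Sigma\setminus\{0\}$.
Take $e_\tau$ from \eqref{eq:cgo} and $\chi\in C_c^\infty(V)$ with $\chi=1$ near
$0$. Since $U$ vanishes outside $\Sigma$, the integral
$\int qw\chi e_\tau\dx=\int U\,L(\chi e_\tau)\dx$ decays exponentially in $\tau$. We
multiply by $\tau^{d+k}$, substitute $x\mapsto x/\tau$ and use dominated
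convergence. This shows that
\[
F(\rho):=\int_\Sigma H(x)e^{\rho\cdot x}\dx
\]
vanishes at $\rho=\omega+i\omega^\perp$. By homogeneity, $F(\rho)=0$ for all
$\rho\in\C^d$ with $\rho\cdot\rho=0$ and $\operatorname{Re}\rho\cdot x<0$ on
$\Sigma\setminus\{0\}$.

\emph{The case $d=2$.} Write $z=x_1+ix_2$. After a rotation,
$\Sigma=\{|\arg z|\le\theta/2\}$ with $0<\theta<\pi$. We have
$H=az^k+b\overline z^k$, where we take $b=0$ if $k=0$. With
$\sigma:=\sin((k+1)\theta)/(k+1)$, polar coordinates give
\[
F(-1,-i)=(k+1)!\,(a\sin\theta+b\sigma),\qquad
F(-1,i)=(k+1)!\,(a\sigma+b\sin\theta).
\]
For $k\ge1$ we have $|\sigma|<\sin\theta$, so these numbers cannot both vanish. For
$k=0$ the first one is nonzero. This is a contradiction.

\emph{The case $d=3$.} We have $F=H(\partial_\rho)F_\Sigma$, where
$F_\Sigma(\rho):=\int_\Sigma e^{\rho\cdot x}\dx$. Write $x=(x',x_3)$. Rotate so that
$e_3$ spans an edge of $\Sigma$, and so that the projections $a',b'$ of generators
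$a,b$ of the two adjacent edges span a sector $W=\{|\arg z|\le\theta/2\}$. Divide
$\Sigma$ into simplicial cones spanned by its edges, in such a way that $e_3$
belongs only to the cone spanned by $a,b,e_3$. That cone contributes
\[
-\frac{|\det(a',b')|}{(a\cdot\rho)(b\cdot\rho)\,\rho_3}
\]
to $F_\Sigma$, and the other cones contribute analogous terms. So $F_\Sigma$ and $F$
are rational, with poles on the planes $e\cdot\rho=0$, where $e$ spans an edge. The
complex manifold $\{\rho\ne0:\rho\cdot\rho=0\}$ is connected, and $F$ vanishes on a
nonempty open subset of it. Hence $F$ vanishes on this manifold off these planes.

Near the points $(-1,\pm i,0)$ only the pole $\rho_3=0$ occurs. There
$F_\Sigma(\rho)+F_W(\rho')/\rho_3$ is holomorphic, where
\[
F_W(\rho'):=\int_We^{\rho'\cdot x'}\,\mathrm dx'
=\frac{|\det(a',b')|}{(a'\cdot\rho')(b'\cdot\rho')}.
\]
Let $x_3^mh(x')$, $h\neq0$, be the term of $H$ with the highest power of $x_3$. Then
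$h$ is homogeneous and harmonic. As $\rho\to(-1,\pm i,0)$,
\[
\rho_3^{m+1}F(\rho)\longrightarrow
(-1)^{m+1}m!\int_Wh(x')e^{-x_1\pm ix_2}\,\mathrm dx' .
\]
We may take these limits along $\rho\cdot\rho=0$, $\rho_3\ne0$, so both integrals
vanish. This contradicts the computation for $d=2$.
\end{proof}

\begin{example}
Let $q\ge0$ be constant on the cells of a rectangular grid and nonzero on finitely
many of them. Each component of $\hull\supp q$ is a union of closed cells. An
extreme point of its convex hull belongs to exactly one of these cells. This cell
has a face on the boundary of $\hull\supp q$, so $q>0$ on it. By
Proposition~\ref{prop:corner}, $q$ satisfies condition (ii) of
Theorem~\ref{thm:uncorr}. In particular, such a source and an impenetrable obstacle
are determined among all uncorrelated sources and impenetrable obstacles allowed in
that theorem, whatever their relative position.
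\end{example}

\subsection{A source without radiating points}
The condition on radiating points cannot be removed by an argument that uses only
(P1)--(P3).

\begin{example}\label{ex:radial}
Let $K=\{|x|\le a\}$, and let $q\ge0$ be radial with compact support off $K$. For
$\beta\in\R$ impose the lossless, nonlocal condition
\[
\partial_\nu u+\frac{\beta}{|\partial K|}\int_{\partial K}u\,\mathrm ds=0
\quad\text{on }\partial K .
\]
Separation of variables shows that (P1)--(P3) hold and that $\beta$ affects only the
radial mode. Write $\Phi(x)=h(|x|)$. For $|z|<|x|$, the radial mode of $G(x,z)$ is,
up to a factor independent of $\beta$,
\[
h(|x|)\,\big(\overline h+s_\beta h\big)(|z|),\qquad
s_\beta:=-\frac{\overline{h'(a)+\beta h(a)}}{h'(a)+\beta h(a)} .
\]
The angular modes are orthogonal in $L^2(q\dx)$. So the data depend on $\beta$ only
through
\[
\int q\,|\overline h+s_\beta h|^2\dx
=2\int q|h|^2\dx+2\operatorname{Re}\Big(s_\beta\int qh^2\dx\Big).
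\]
Since $h'(a)/h(a)$ is not real, $s_\beta$ runs through the unit circle minus one
point. Hence there are $\beta_1,\beta_2$ with $s_{\beta_1}\ne s_{\beta_2}$ for which
this integral is the same. The two scatterers produce the same data and are not
equivalent.
\end{example}

\section{Conclusions}
Covariance data at one frequency determine sound-soft, sound-hard, impedance and
penetrable scatterers, although the source is unknown. For correlated sources,
exactly the part of the scatterer outside the hull of the source region is
determined. For uncorrelated sources, the source region need not be known, and
enclosed scatterers are determined for generic strengths and for strengths that are
piecewise constant on a grid.

Two questions are not settled here. The first is whether Theorem~\ref{thm:uncorr}
holds without (i) or (ii), that is, for every enclosing source. We have no proof
even for sound-soft obstacles. By Example~\ref{ex:radial}, a proof would have to use
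more about the scatterer than (P1)--(P3) and conservation of energy. The second is
whether the assumptions on the hull of the two scatterers, which are unnecessary for
impenetrable obstacles, can also be dropped for penetrable ones.

\appendix
\section{Hulls of compact sets}
It is immediate from the definition that the hull is monotone, that
$\partial\hull X\subset X$, and that $\hull(\partial\hull X)=\hull X$.

\begin{lem}\label{lem:top}
Let $X,Y\subset\R^d$ be disjoint compact sets.
\begin{itemize}
\item[(a)] $\hull(X\cup Y)=\hull X\cup\hull Y$.
\item[(b)] If $X\cap\hull Y=\emptyset$ and $Y\cap\hull X=\emptyset$, then
$\hull X\cap\hull Y=\emptyset$.
\end{itemize}
\end{lem}

\begin{proof}
(a) This is the Phragm\'en--Brouwer property. The open sets $\R^d\setminus X$ and
$\R^d\setminus Y$ cover $\R^d$, and $H_1(\R^d)=0$. By the Mayer--Vietoris sequence,
the map
\[
H_0(\R^d\setminus(X\cup Y))\to H_0(\R^d\setminus X)\oplus H_0(\R^d\setminus Y)
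\]
is injective. So a point that can be joined to a distant point in each of the two
complements can be joined to it in their intersection. This proves the inclusion
$\subset$. The other inclusion follows from monotonicity.

(b) A point of maximal norm in $\hull X\cap\hull Y$ would lie in
$\partial\hull X\subset X$ or in $\partial\hull Y\subset Y$. Both are excluded.
\end{proof}

\end{document}
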